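# Almost exponential subgroup growth at every prime, and in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that a finitely generated group has at least $2^{n/(\sqrt{\log n}\,\log\log n)}$ subgroups of index at most $n$, for infinitely many $n$, if the mod 2 Betti numbers of its finite index subgroups have $b_1$ unbounded and $b_2-b_1$ bounded above. We prove a larger bound, under a weaker hypothesis, for every prime and all large $n$. We also prove almost exponential growth for closed 4-manifolds of Euler characteristic zero with enough homology in a finite cover. Here the known bound $\exp(n^{\alpha})$, with $\alpha<1/3$, becomes $\exp(n/(\log n)^{1+o(1)})$. The main new tool is a strengthened Morse inequality for elementary abelian covers, proved using symmetric chain decompositions.

## 1. Introduction

Fix a prime $p$. Let $X$ be a connected CW complex with finitely generated fundamental group $G$. For a finite index subgroup $H$, let $X_H$ be the corresponding cover and put
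$$b_i(H)=\dim H_i(X_H;\mathbb F_p).$$
Unless a space is specified, $X=K(G,1)$, so these are the Betti numbers of the group $H$. The number $b_1(H)$ does not depend on $X$.

Let $\mathcal F$ be one of two families:

* the family of all finite index subgroups of $G$;
* the family $\mathcal F_p$ of subgroups containing a normal subgroup of $G$ of $p$-power index.

Both are closed under conjugation, finite intersections, and passage to normal subgroups of index $p$. Let $s_n(\mathcal F)$ be the number of members of $\mathcal F$ that are subnormal in $G$ and have index at most $n$. For the first family this is the usual $s_n^{\triangleleft\triangleleft}(G)$. For the second it is the subgroup growth of the pro-$p$ completion.

### Previous results

Suppose that $b_1$ is unbounded on the finite index subgroups of $G$. Lackenby proved the following.

**(L1)** [7, Theorem 1.1] If $p=2$ and $b_2-b_1$ is bounded above on finite index subgroups, then
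$$\log_2 s_n^{\triangleleft\triangleleft}(G)>\frac{n}{\sqrt{\log n}\,\log\log n}\quad\text{for infinitely many } n .$$
These values of $n$ come from a derived 2-series and grow like a tower of exponentials.

**(L2)** [7, Theorem 1.2 and §7] Suppose that $b_2/(b_1+1)$ is bounded, and that $m$ is a positive integer with $b_2\le mb_1$ whenever $b_1>0$. Then $\log s_n^{\triangleleft\triangleleft}(G)\ge n^\alpha$ for every $\alpha<1/(m+p-1)$ and all large $n$. His main examples are closed 4-manifolds with $\chi\le0$, for which $m=2$.

As far as I know, these remain the best bounds under their hypotheses. Yu [10, Theorem 3.1] generalised the homological inequality behind (L1) to all primes for finitely presented groups, with deficiency in place of $b_1-b_2$. Jaikin-Zapirain [4, Appendix B] gave a weaker growth bound that holds for all Golod–Shafarevich groups; see also the survey [5]. Hyperbolic 3-manifold groups are now known to be large [1], so for them $s_n^{\triangleleft\triangleleft}$ is exponential. Largeness by itself says nothing about $\mathcal F_p$ for a given $p$.

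### New results

Write $\log^{(t)}$ for the $t$-fold iterated logarithm, and put $L_r(n)=\prod_{t=1}^r\log^{(t)}n$.

**Theorem A.** *Let $p$ be any prime and suppose that $b_1$ is unbounded on $\mathcal F$. Assume that one of the following holds for some $\eta\in(0,1)$.*

*(a) Every $H\in\mathcal F$ with $b_1(H)$ sufficiently large satisfies*
$$b_2(H)-b_1(H)\le b_1(H)^{1-\eta}.$$

*(b) The ratio $b_2/(b_1+1)$ is bounded on $\mathcal F$, and every $H\in\mathcal F$ with $b_1(H)$ sufficiently large satisfies*
$$b_3(H)-b_2(H)+b_1(H)\le b_1(H)^{1-\eta}.$$

*Put $\theta=\frac12$ in case (a) and $\theta=1$ in case (b). Then for every $r\ge2$, every $\varepsilon>0$ and all sufficiently large $n$,*
$$\log s_n(\mathcal F)\ \ge\ \frac{n}{L_r(n)^{\theta}\,(\log^{(r)}n)^{\varepsilon}}. \tag{1}$$
*Moreover, some subnormal $H\in\mathcal F$ of index at most $n$ has $b_1(H)$ at least the right side of (1).*

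In particular, the hypotheses of (L1), at any prime, give
$$\log s_n^{\triangleleft\triangleleft}(G)\ \ge\ \frac{n}{\sqrt{\log n}\,(\log\log n)^{1/2+\varepsilon}}\quad\text{for all large } n .$$

**Corollary B.** *Inequality (1) holds for $\mathcal F_p$, with $\theta=\frac12$, in each of the following cases.*

1. *$b_1(G)\ge3$ and $b_2(G)<b_1(G)$. The second condition holds if $G$ has positive deficiency.*
2. *$G$ is the fundamental group of a closed 3-manifold and $b_1(G)\ge4$.*

**Corollary C.** *Let $M$ be a closed connected 4-manifold with $\chi(M)\le0$. Suppose that some connected finite cover has mod $p$ first Betti number at least 5, for some prime $p$. Then for every $\varepsilon>0$ and all large $n$,*
$$\log s_n^{\triangleleft\triangleleft}(\pi_1M)\ \ge\ \frac{n}{\log n\,(\log\log n)^{1+\varepsilon}}.$$

The hypothesis is that of [7, Theorem 1.5(3)], where the bound obtained is $n^\alpha$ with $\alpha<1/(p+1)$. Surgery on a 2-knot gives a closed 4-manifold with $\chi=0$ whose fundamental group is the knot group. So the corollary applies to every 2-knot group that has a finite index subgroup with $b_1\ge5$.

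We also improve (L2) with no assumption on $b_3$. For real $m\ge1$, let $\alpha_p(m)$ be the entropy, to base $p$, of the probability distribution on $\{0,\dots,p-1\}$ proportional to $m^{-i}$.

**Theorem D.** *Suppose that $b_1$ is unbounded on $\mathcal F$, and that $\limsup b_2(H)/b_1(H)\le m$ as $b_1(H)\to\infty$ in $\mathcal F$. Then $\log s_n(\mathcal F)\ge n^\alpha$ for every $\alpha<\alpha_p(m)$ and all large $n$.*

We have $\alpha_p(m)>1/(m+p-1)$ for every positive integer $m$ (§6). For example, $\alpha_p(1)=1$ replaces $1/p$, and $\alpha_2(2)=0.918\ldots$ replaces $1/3$.

Case (a) of Theorem A combines an inequality that is essentially Lackenby's and Yu's (Proposition 3.2) with a new iteration. Case (b) also needs a new inequality, Theorem 3.3. I do not obtain exponential growth, and I do not know whether the exponents $\theta$ are optimal.

## 2. The group algebra of $(\mathbb Z/p)^k$

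Let $k\ge1$ and
$$R=\mathbb F_p[(\mathbb Z/p)^k]=\mathbb F_p[x_1,\dots,x_k]/(x_1^p,\dots,x_k^p).$$
This is a local ring, with nilpotent maximal ideal $\mathfrak m=(x_1,\dots,x_k)$. Its top degree is $D=k(p-1)$. Let $\lambda_s$ be the number of monomials of degree $s$, so that
$$\sum_s\lambda_su^s=(1+u+\dots+u^{p-1})^k,$$
with $\lambda_s=0$ outside $[0,D]$. Put
$$S_\ell=\sum_{s\le\ell}\lambda_s,\qquad \Lambda_\ell=\sum_{s=\ell}^{D-\ell}\lambda_s,\qquad \delta_\ell=\lambda_\ell-\lambda_{\ell-1}.$$

We use the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk [2]: *the monomials of $R$, ordered by divisibility, can be partitioned into symmetric chains.* A chain is symmetric if, for some $i$, it consists of one monomial of each degree $i,i+1,\dots,D-i$. It follows that $\lambda_s=\lambda_{D-s}$, and that $\lambda_s$ is largest at $h=\lfloor D/2\rfloor$.

**Lemma 2.1.** *We have*
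$$\lambda_h\ge\frac{p^k}{p\sqrt k}\qquad\text{and}\qquad \max_{0\le\ell\le h}\delta_\ell\ge\frac{p^k}{2p^2k}.$$

*Proof.* Let $Y$ be the sum of $k$ independent uniform variables on $\{0,\dots,p-1\}$ and one independent uniform variable on $[-\frac12,\frac12]$. Its variance is $(k(p^2-1)+1)/12\le kp^2/12$. Its density is at most $\rho=\lambda_h/p^k$, so $\Pr(|Y-\mathbb EY|>t)\ge1-2\rho t$. Hence
$$\operatorname{Var}Y\ge\int_0^{1/(2\rho)}2t(1-2\rho t)\,dt=\frac1{12\rho^2}.$$
This gives the first bound.

Let $\delta$ be the maximum in the second bound. Then $\lambda_{h-t}\ge\max(\lambda_h-t\delta,0)$ for all integers $t\ge0$. Summing over $t$ gives $p^k\ge\lambda_h^2/(2\delta)$, and the second bound follows from the first. ∎

The next lemma is a module version of Erdős's extension [3] of Sperner's theorem. The use of Sperner-type results to bound numbers of generators, which is the case $w=1$, goes back to Watanabe [9]; see also Kovács and Newman [6].

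**Lemma 2.2.** *Let $0\le\ell\le h$ and $w=D-2\ell+1$. Every submodule $V\subseteq\mathfrak m^{\ell+1}R^a$ satisfies*
$$\dim V/\mathfrak m^wV\le a(\Lambda_\ell-\delta_\ell).$$

*Proof.* Order the monomials $x^\nu e_j$ of $R^a$ first by degree, then by $j$, then lexicographically in $\nu$. For $v\ne0$, let $\operatorname{in}(v)$ be the least monomial occurring in $v$. For any subspace $W$, the set $\operatorname{in}(W)$ of these monomials has $\dim W$ elements. Also, if $x^\gamma\operatorname{in}(v)\neq0$, then $\operatorname{in}(x^\gamma v)=x^\gamma\operatorname{in}(v)$.

Let $\Sigma=\operatorname{in}(V)\setminus\operatorname{in}(\mathfrak m^wV)$. Then $|\Sigma|=\dim V/\mathfrak m^wV$, and all elements of $\Sigma$ have degree at least $\ell+1$. If $\sigma\in\Sigma$, $|\gamma|\ge w$ and $x^\gamma\sigma\ne0$, then $x^\gamma\sigma\in\operatorname{in}(\mathfrak m^wV)$. So a chain contains at most $w$ elements of $\Sigma$.

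Partition the monomials in each of the $a$ coordinates into symmetric chains. Let $J=\{\ell+1,\dots,D-\ell+1\}$, a set of $w$ degrees. Consider a chain with degrees $i,\dots,D-i$.

* If $i<\ell$, the chain has exactly $w$ elements with degree in $J$.
* If $i\ge\ell$, every element of $\Sigma$ in the chain has degree in $J$.

In both cases, the chain contains no more elements of $\Sigma$ than elements with degree in $J$. Therefore
$$|\Sigma|\le a\sum_{s\in J}\lambda_s=a(\Lambda_\ell-\lambda_\ell+\lambda_{D-\ell+1})=a(\Lambda_\ell-\delta_\ell).\qquad∎$$

## 3. Homology of elementary abelian covers

In this section $H$ has finite index in $G$, and $K\triangleleft H$ satisfies $H/K\cong(\mathbb Z/p)^k$. We begin with the standard construction of a minimal complex.

**Lemma 3.1.** *There is a complex $P_*$ of free $R$-modules, with homology $H_*(X_K;\mathbb F_p)$, such that $P_i$ has rank $b_i(H)$ and $\partial P_i\subseteq\mathfrak mP_{i-1}$.*

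*Proof.* The cellular complex $C=C_*(X_K;\mathbb F_p)$ is free over $R$, and $C/\mathfrak mC=C_*(X_H;\mathbb F_p)$. Write
$$C_i/\mathfrak mC_i=B_i\oplus E_i\oplus T_i,$$
where $B_i$ is the space of boundaries and $B_i\oplus E_i$ is the space of cycles. Lift bases of $E_i$ and $T_i$ to subsets $\tilde E_i$ and $\tilde T_i$ of $C_i$.

The set $\partial\tilde T_{i+1}\cup\tilde E_i\cup\tilde T_i$ lifts a basis of $C_i/\mathfrak mC_i$. Since $\mathfrak m$ is nilpotent, it is an $R$-basis of $C_i$, whether or not the rank is finite. The sets $\partial\tilde T_{i+1}\cup\tilde T_i$ span an acyclic subcomplex. Let $P$ be the quotient. It is free on the sets $\tilde E_i$, whose elements are cycles modulo $\mathfrak m$. ∎

**Proposition 3.2** (compare [7, Theorem 1.6] and [10, Theorem 3.1]). *If $b_2(H)$ is finite, then for every $\ell\ge0$,*
$$b_1(K)\ge b_1(H)S_\ell-b_2(H)S_{\ell-1}-p^k .$$

*Proof.* The map $\partial_2$ induces a map $P_2/\mathfrak m^\ell P_2\to P_1/\mathfrak m^{\ell+1}P_1$, whose cokernel is a quotient of $\operatorname{coker}\partial_2$. Hence $\dim\operatorname{coker}\partial_2\ge b_1(H)S_\ell-b_2(H)S_{\ell-1}$. Finally, $b_1(K)=\dim\operatorname{coker}\partial_2-\dim\operatorname{im}\partial_1$, and $\dim P_0=p^k$. ∎

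For a 4-manifold with $\chi=0$ we have $b_2\approx2b_1$, and this bound is exponentially smaller than $p^kb_1(H)$. The next theorem uses the two differentials adjacent to $P_i$ together, and loses only a factor of order $k$.

**Theorem 3.3.** *Let $i\ge1$, and suppose that $a=b_{i+1}(H)$, $b=b_i(H)$ and $c=b_{i-1}(H)$ are finite. Then for $0\le\ell\le h$,*
$$b_i(K)\ \ge\ (b-a-c)\Lambda_\ell+(a+c)\delta_\ell .$$

*Proof.* By Lemma 3.1, $b_i(K)=\dim(\ker g/\operatorname{im}f)$ for a complex
$$R^a\xrightarrow{\ f\ }R^b\xrightarrow{\ g\ }R^c$$
whose matrices have entries in $\mathfrak m$. Put
$$U=\mathfrak m^\ell R^b,\qquad U'=\mathfrak m^{D-\ell+1}R^b.$$
Then $\dim U/U'=b\Lambda_\ell$, and $U'=\mathfrak m^wU$ with $w=D-2\ell+1$. For a subspace $W\subseteq R^b$, define
$$\omega(W)=\dim(W\cap U)-\dim(W\cap U').$$

*Step 1: kernels.* By rank–nullity,
$$\omega(\ker g)=b\Lambda_\ell-\dim g(U)/g(U').$$
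Now $g(U)\subseteq\mathfrak m^{\ell+1}R^c$ and $g(U')=\mathfrak m^wg(U)$, so Lemma 2.2 applies. The same argument applies to the transposed matrix $f^T:R^b\to R^a$. We obtain
$$\omega(\ker g)\ge b\Lambda_\ell-c(\Lambda_\ell-\delta_\ell),\qquad
\omega(\ker f^T)\ge b\Lambda_\ell-a(\Lambda_\ell-\delta_\ell). \tag{2}$$

*Step 2: duality.* For $y,z\in R^b$, let $\langle y,z\rangle$ be the coefficient of $x_1^{p-1}\cdots x_k^{p-1}$ in $\sum_j y_jz_j$. This symmetric bilinear form pairs each monomial with its complementary monomial. So it is nondegenerate, and $U^\perp=U'$.

For any subspace $W$, we therefore have $W^\perp\cap U=(W+U')^\perp$ and $W^\perp\cap U'=(W+U)^\perp$. It follows that
$$\omega(W^\perp)=\dim(W+U)-\dim(W+U')=b\Lambda_\ell-\omega(W).$$
With the corresponding form on $R^a$, the adjoint of $f$ is $f^T$. Thus $(\operatorname{im}f)^\perp=\ker f^T$, and (2) gives
$$\omega(\operatorname{im}f)\le a(\Lambda_\ell-\delta_\ell). \tag{3}$$

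*Step 3: comparison.* If $W\subseteq W'$, then
$$\omega(W')-\omega(W)\le\dim(W'\cap U)-\dim(W\cap U)\le\dim W'/W.$$
Apply this to $\operatorname{im}f\subseteq\ker g$. By (2) and (3),
$$b_i(K)\ge b\Lambda_\ell-(a+c)(\Lambda_\ell-\delta_\ell).\qquad∎$$

The ordinary Morse inequality gives $b_i(K)\ge(b-a-c)p^k$, which is vacuous when $b=a+c$. Theorem 3.3 is an equality for the 2-torus, with $i=1$, $k=2$ and any $p$ and $\ell$.

## 4. Iteration

We will use the following observation repeatedly.

> (∗) Let $G_1\in\mathcal F$, let $H\triangleleft G_1$ have $p$-power index, and let $k\le b_1(H)$. Then there is $K\triangleleft G_1$ with $K\le H$ and $H/K\cong(\mathbb Z/p)^k$.

To see this, take a chief series of the finite $p$-group $G_1/[H,H]H^p$ that passes through the image of $H$.

**Lemma 4.1.** *Let $G_1\in\mathcal F$, and let $I$ be the index in $G$ of its normal core $G_0$. Let $H\triangleleft G_1$ have index $p^j$. Then $H'=H\cap G_0$ is a subnormal member of $\mathcal F$ of index at most $Ip^j$, and $b_1(H')\ge b_1(H)-\log_pI$. For $n\ge Ip^{j+1}$,*
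$$\log_ps_n(\mathcal F)\ge b_1(H)-\log_pI-1.$$

*Proof.* We have $H'\triangleleft G_0\triangleleft G$ and $[G_0:H']\le p^j$. The image of $H'$ in $H_1(H;\mathbb F_p)$ has index at most $[H:H']\le I$, which gives the bound on $b_1(H')$. The group $H'$ has $(p^{b_1(H')}-1)/(p-1)$ normal subgroups of index $p$. These, and $H'$ itself, are counted by $s_n(\mathcal F)$. ∎

To reach a prescribed index $p^j$, we first pass to a subgroup of index polynomial in $j$, and then take a single elementary abelian cover.

**Proposition 4.2.** *Suppose that $b_1$ is unbounded on $\mathcal F$. Suppose also that there are constants $\theta,c,d_0>0$ and $\kappa\in(0,1]$ such that*
$$b_1(K)\ge c\,k^{-\theta}p^k\,b_1(H) \tag{4}$$
*whenever $H\in\mathcal F$, $b_1(H)\ge d_0$, $K\triangleleft H$, $H/K\cong(\mathbb Z/p)^k$ and $1\le k\le b_1(H)^\kappa$. Then the conclusions of Theorem A hold with this $\theta$.*

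*Proof.* Fix $k_0$ with $ck_0^{-\theta}p^{k_0}\ge p^{k_0/2}$. Choose $G_1\in\mathcal F$ with $b_1(G_1)\ge\max(d_0,k_0^{1/\kappa})$. Apply (∗) and (4) repeatedly with $k=k_0$. For every multiple $j$ of $k_0$, this gives a normal subgroup of $G_1$ of index $p^j$ with $b_1\ge p^{j/2}$.

In particular, $G_1$ has normal subgroups of every $p$-power index. Let $\beta(j)$ be the largest value of $b_1$ on those of index $p^j$, and put $e(j)=\beta(j)/p^j$.

Let $\phi(j)$ be the least positive multiple of $k_0$ with $p^{\phi(j)/2}\ge j^{1/\kappa}$. Then $\phi(j)\to\infty$, $\phi(j)=O(\log j)$, and
$$\beta(\phi(j))\ge j^{1/\kappa},\qquad e(\phi(j))\ge p^{-\phi(j)/2}\ge p^{-k_0/2}j^{-1/\kappa}. \tag{5}$$

Let $j$ be large and let $H$ attain $\beta(\phi(j))$. Then $b_1(H)\ge d_0$, and $k=j-\phi(j)$ satisfies $1\le k\le j\le b_1(H)^\kappa$. So (∗) and (4) give
$$e(j)\ge c\,j^{-\theta}e(\phi(j))\quad\text{for all large } j. \tag{6}$$

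Now fix $r$, let $I$ be as in Lemma 4.1, and let $n$ be large. Let $j_1$ be the largest integer with $Ip^{j_1+1}\le n$, and put $j_{t+1}=\phi(j_t)$. For each fixed $t$, we have $j_t\to\infty$ and $j_t=O(\log^{(t)}n)$ as $n\to\infty$. Apply (6) to $j_1,\dots,j_{r+1}$, and then apply (5) to $j_{r+1}$. This gives
$$e(j_1)\ge c^{r+1}p^{-k_0/2}(j_1\cdots j_{r+1})^{-\theta}j_{r+1}^{-1/\kappa}.$$
Since $p^{j_1}>n/(Ip^2)$, there is a constant $c'>0$ such that
$$\beta(j_1)\ge\frac{c'\,n}{L_r(n)^\theta\,(\log^{(r+1)}n)^{\theta+1/\kappa}}.$$
Every fixed power of $\log^{(r+1)}n$ is $o((\log^{(r)}n)^\varepsilon)$. Both conclusions now follow from Lemma 4.1. ∎

## 5. Proof of Theorem A and its corollaries

**Proof of Theorem A.** We verify (4) with $\kappa=\eta/2$. Let $d=b_1(H)$ be large, and let $H/K\cong(\mathbb Z/p)^k$ with $1\le k\le d^{\eta/2}$.

*Case (a).* Proposition 3.2 with $\ell=h$ gives
$$b_1(K)\ge d\lambda_h-(b_2(H)-d)S_{h-1}-p^k. \tag{7}$$
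Using Lemma 2.1 and $S_{h-1}\le p^k$, we get
$$b_1(K)\ge p^k\Big(\frac{d}{p\sqrt k}-d^{1-\eta}-1\Big)\ge\frac{d\,p^k}{2p\sqrt k}.$$
The last inequality holds for large $d$, because $d/\sqrt k\ge d^{1-\eta/4}$. This is (4) with $\theta=\frac12$.

*Case (b).* Here $b_2(H)$ and $b_3(H)$ are finite. Apply Theorem 3.3 with $i=2$, choosing $\ell$ to maximise $\delta_\ell$. Using Lemma 2.1 and $\Lambda_\ell\le p^k$, we get
$$b_2(K)\ge p^k\Big(\frac{d}{2p^2k}-d^{1-\eta}\Big)\ge\frac{d\,p^k}{4p^2k}.$$
The last inequality holds for large $d$, because $d/k\ge d^{1-\eta/2}$. Choose $m$ with $b_2\le m(b_1+1)$ on $\mathcal F$. Since $K\in\mathcal F$, for large $d$ we have
$$b_1(K)\ge\frac{b_2(K)}m-1\ge\frac{d\,p^k}{8mp^2k}.$$
This is (4) with $\theta=1$. In both cases, Proposition 4.2 completes the proof. ∎

For the corollaries we use an inequality of Shalen and Wagreich [8, Lemma 1.3], in the form stated in [7, Theorem 4.1]. If $d=b_1(H)$ and $b_2(H)$ is finite, then
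$$b_1([H,H]H^p)\ge\binom d2+d-b_2(H). \tag{8}$$
This is a statement about group homology. It also holds for any $X$, because $H_2(X_H;\mathbb F_p)$ surjects onto $H_2(H;\mathbb F_p)$.

**Proof of Corollary B.** (1) Let $K\triangleleft H$ have index $p$, with $b_2(H)$ finite. Counting dimensions in the truncation $P_2\to P_1\to P_0$ of the complex in Lemma 3.1 gives
$$b_2(K)-b_1(K)+1\le p\,\big(b_2(H)-b_1(H)+1\big).$$
Every member of $\mathcal F_p$ is reached from $G$ by such steps. So $b_2<b_1$ throughout $\mathcal F_p$, and (a) holds. For $d\ge3$, the right side of (8) is at least $\binom d2+1>d$. Iterating (8) shows that $b_1$ is unbounded on $\mathcal F_p$.

(2) Let $X$ be the manifold. Every finite cover has $\chi=0$, so $b_2=b_1+b_3-1\le b_1$, and (a) holds. For $d\ge4$, the right side of (8) is at least $\binom d2>d$. Again $b_1$ is unbounded on $\mathcal F_p$. ∎

**Proof of Corollary C.** If $p$ is odd and $M$ is not orientable, replace $M$ by its orientation cover. The hypothesis is preserved, because passing to a subgroup of index at most 2 does not decrease $b_1$ when $p$ is odd. Subnormal subgroups of the new fundamental group are subnormal in the old one.

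We may therefore assume that all finite covers satisfy Poincaré duality mod $p$. Let $X$ be a CW complex homotopy equivalent to $M$. A subgroup $H$ of index $N$ satisfies
$$b_3(H)=b_1(H),\qquad b_2(H)=2b_1(H)-2+N\chi(M).$$

If $\chi(M)<0$, then $b_1(H)\ge N/2$ for every $H$. By (∗) there are normal subgroups of every $p$-power index, and Lemma 4.1 gives exponential growth.

If $\chi(M)=0$, then $b_2\le2b_1$ and $b_3-b_2+b_1=2$, so (b) holds. For $d\ge5$, the right side of (8) equals $\binom d2-d+2>d$, so $b_1$ is unbounded. Apply Theorem A with $r=2$. ∎

Lackenby's theorem on normal subgroups [7, Theorem 1.7] also extends to all primes.

**Proposition 5.1.** *Suppose that, on the finite index subgroups of $G$, $b_1$ is unbounded and $b_2-b_1\le C$ for some $C\ge0$. Then $G$ has a strictly descending sequence of normal subgroups $G_i$, of finite index $N_i$, such that for every $\varepsilon>0$ and all large $i$,*
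$$b_1(G_i)\ge\frac{N_i}{\sqrt{\log N_i}\,(\log\log N_i)^{1/2+\varepsilon}}.$$

*Proof.* By [7, Theorem 5.1], if some finite index subgroup has $b_1>1$ and $b_2<b_1^2/4$, then $b_1$ is unbounded on finite index normal subgroups. So we may choose $G_1\triangleleft G$ of finite index with $b_1(G_1)$ as large as we wish.

Put $G_{i+1}=[G_i,G_i]G_i^p$ and $d_i=b_1(G_i)$. By (7) with $k=d_i$, Lemma 2.1 and induction,
$$d_{i+1}\ge p^{d_i}\Big(\frac{\sqrt{d_i}}p-C-1\Big)\ge\frac{p^{d_i}\sqrt{d_i}}{2p}\ge p^{d_i}.$$
Since $N_{i+1}=p^{d_i}N_i$, the ratios $e_i=d_i/N_i$ satisfy
$$e_{i+1}\ge \frac{e_i}{2p\sqrt{d_i}}\qquad\text{and}\qquad e_{i+1}\ge\frac1{N_i}.$$
Also, for $i\ge2$, we have $N_i=N_1p^{d_1+\dots+d_{i-1}}\le N_1p^{2d_{i-1}}\le N_1d_i^2$. Hence, for $i\ge4$,
$$e_{i+1}\ge\frac{e_{i-1}}{4p^2\sqrt{d_id_{i-1}}}\ge\frac1{4p^2N_1\sqrt{d_id_{i-1}}\;d_{i-2}^2}.$$
The result follows, because $d_i\le\log_pN_{i+1}$, $d_{i-1}\le\log_pd_i$ and $d_{i-2}\le\log_pd_{i-1}$. ∎

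## 6. Proof of Theorem D

Let $Q(u)=1+u+\dots+u^{p-1}$. The distribution $(u^i/Q(u))_{0\le i<p}$ has mean $\mu=uQ'(u)/Q(u)$ and entropy $\log_p(Q(u)u^{-\mu})$.

Choose $\alpha'>0$ with $\alpha<\alpha'<\alpha_p(m)$. By continuity, there are $m'>m$, $0<u<1/m'$ and $\tau>0$ such that
$$Q(u)u^{-(\mu-\tau)}>p^{\alpha'}.$$

For a given $k$, put $a_\ell=S_\ell-m'S_{\ell-1}$ and $A=\max_{\ell\ge0}a_\ell$. Note that $A\ge a_0=1$. We have
$$\sum_{\ell\ge0}a_\ell u^\ell=\frac{1-m'u}{1-u}\,Q(u)^k .$$

The numbers $\lambda_\ell u^\ell/Q(u)^k$ form the law of a sum of $k$ independent, identically distributed variables with mean $\mu$. Since $a_\ell\le\lambda_\ell$, the weak law of large numbers shows that the terms with $\ell<(\mu-\tau)k$ contribute at most $o(Q(u)^k)$. The remaining terms contribute at most $Au^{(\mu-\tau)k}/(1-u)$. Therefore, as $k\to\infty$,
$$A\ge(1-m'u-o(1))\big(Q(u)u^{-(\mu-\tau)}\big)^k.$$
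So we can fix $k$ with $A\ge p^{\alpha'k}+1$.

If $H\in\mathcal F$ has $d=b_1(H)$ large enough, then $d\ge p^k$ and $b_2(H)\le m'd$. Whenever $H/K\cong(\mathbb Z/p)^k$, Proposition 3.2 then gives
$$b_1(K)\ge Ad-p^k\ge p^{\alpha'k}d.$$
Start from $G_1\in\mathcal F$ with $b_1(G_1)$ large, and apply (∗) repeatedly. For every $i$, we obtain a normal subgroup of $G_1$ of index $p^{ik}$ with $b_1\ge p^{\alpha'ik}$. Consecutive indices differ by the fixed factor $p^k$, so Lemma 4.1 gives $\log s_n(\mathcal F)\ge n^\alpha$ for all large $n$. ∎

**Comparison with (L2).** For $m=1$ we have $\alpha_p(1)=1>1/p$. Let $m\ge2$ and put $x=m+1$. The distribution defining $\alpha_p(m)$ gives the non-zero values total probability between $1/x$ and $1/2$. Its entropy is therefore at least that of the distribution $(1/x,\,1-1/x)$, so
$$\alpha_p(m)>\frac{\log x}{x\log p}.$$
Moreover, $x\log p\le(x+p-2)\log x$. This is clear if $p\le x$, and otherwise it follows from $x\log(p/x)\le p-x\le(p-2)\log x$. Hence $\alpha_p(m)>1/(m+p-1)$.
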